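\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=2.8cm,bottom=2.9cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hank}{Hank_p(\R_+)}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\DeclareMathOperator{\re}{Re}

\title[A direct approach to Hankel operators on $L^p(\R_+)$]{A direct approach to
Hankel operators on $L^p(\R_+)$ and their multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$. Arnold, Le Merdy and Zadeh proved that the Hankel operators on
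$L^p(\R_+)$ form the $w^*$-closed span of the truncated reflections, and hence the dual
of the space $A_p(\R_+)$. They also proved that the $p$-completely bounded multipliers of
this dual space are given by the continuous functions $m$ for which $m(s+t)$ factors
through an $L^p$-space. We give short, self-contained proofs of both theorems, with the
same constants. The first comes from an exponential damping. The second comes from a norm
identity for matrices of reflections and one separation argument, and requires no
representation theorem for $p$-completely bounded maps.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$ and let $p'$ be the conjugate exponent. Functions on $\R_+$ are extended
by zero to $\R$, and $\langle f,g\rangle$ stands for $\int fg$. The translations
$\tau_uf=f(\cdot-u)$, $u>0$, act on both $L^p(\R_+)$ and $L^{p'}(\R_+)$. A bounded operator
$T$ on $L^p(\R_+)$ is a Hankel operator when
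\begin{equation}\label{Hankel}
\langle T\tau_uf,g\rangle=\langle Tf,\tau_ug\rangle,
\qquad f\in L^p(\R_+),\ g\in L^{p'}(\R_+),\ u>0.
\end{equation}
These operators form a space $\Hank$, whose basic elements are the truncated reflections
$\theta_uf=f(u-\cdot)|_{\R_+}$, $u>0$.

When $p=2$, Nehari's theorem identifies this space with the dual of $H^1(\R)$, see
\cite[Chapter 1]{Peller}. Its completely bounded multipliers were described in
\cite[Theorem 3.1]{ALZ2}, following Pisier's result on the circle \cite[Theorem 6.2]{Pis}.
Arnold, Le Merdy and Zadeh \cite{ALZ} extended both descriptions to every $p$. The purpose
of this note is to give simpler proofs of their two main theorems. To our knowledge, the
proofs in \cite{ALZ} are the only earlier ones for general $p$.

The first theorem \cite[Theorem 4.1]{ALZ} says that the $\theta_u$ span a $w^*$-dense
subspace of $\Hank$, so that
$$
\Hank\simeq A_p(\R_+)^*,
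$$
where $A_p(\R_+)$ is the space of absolutely convergent sums of convolutions $f*g$. The
original proof combines a mollification with a localisation by averaged cut-off functions,
and removes them one after the other by separate estimates. We keep the mollification and
the identity \eqref{Move} that goes with it, both taken from \cite{ALZ}, but localise by
multiplying by $e^{-\varepsilon t}$, as in Abel summation. Since this multiplication respects
convolution, only a dominated convergence remains to be checked, see Theorem \ref{Dual}.

The second theorem \cite[Theorem 4.6]{ALZ} says that $\theta_u\mapsto m(u)\theta_u$ extends
to a $w^*$-continuous $p$-completely bounded map on $\Hank$ exactly when $m$ is continuous and
$$
m(s+t)=\langle\alpha(s),\beta(t)\rangle\qquad\text{a.e.},
$$
for bounded measurable functions $\alpha$ and $\beta$ with values in some $L^p(\Omega)$ and
in $L^{p'}(\Omega)$. In \cite{ALZ}, the factorisation is obtained by applying Pisier's
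representation theorem for $p$-completely bounded maps \cite{Pis90} on the algebra of
Fourier multipliers. A strongly continuous representation of $\R$ on a quotient of a
subspace of an $L^p$-space is then extracted, and the resulting vectors are lifted to $L^p$.
This factorises $m(\cdot+\varepsilon)$, and $\varepsilon$ is removed by means of theorems of
Herz \cite{Herz} and Coine \cite{Coine} on Schur multipliers. Our proof of Theorem \ref{Mult}
uses none of these results. It rests on the identity
$$
\bignorm{[a_{ij}\theta_{s_j+t_i}]}=\bignorm{[a_{ij}]}_{B(\ell^p_n)},
$$
which follows from H\"older's inequality and shows at once that $m(s+t)$ is a Schur
multiplier. This is a half-line form of the transference of Bo\.zejko and Fendler \cite{BF};
for its $L^p$-versions on groups, see \cite[Section 8]{Daws} and the account of Fendler's
work in \cite[Section 4]{NR}. We then factorise this Schur multiplier by constructing the
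measure on $\Omega$ directly. The converse implication uses the same map as \cite{ALZ},
which we define on the predual, in the spirit of \cite{ALZ2}.

Section 2 fixes notation and lists the textbook facts that we use. Section 3 proves the
factorisation of Schur multipliers, first on a countable set and then on the half-line.
The two theorems are stated and proved in Section 4, which ends with the discrete case.

\section{Preliminaries}

Scalars are complex and dualities are bilinear. We write $\R_+^*=(0,\infty)$ and abbreviate
$L^p(\R_+)$ and $L^{p'}(\R_+)$ to $L^p$ and $L^{p'}$.

Let $Z=L^p\widehat{\otimes}L^{p'}$ be the projective tensor product. Its elements are the
sums $z=\sum_nf_n\otimes g_n$ with $\sum_n\norm{f_n}_p\norm{g_n}_{p'}<\infty$. The pairing
$\langle T,z\rangle=\sum_n\langle Tf_n,g_n\rangle$ identifies $B(L^p)$ isometrically with
$Z^*$ \cite[Chapter VIII]{DU}, and defines the $w^*$-topology on $B(L^p)$ and its subspaces.

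A matrix $[T_{ij}]_{1\leq i,j\leq n}$ with entries in $B(L^p)$ is normed as an operator on
$\ell^p_n(L^p)$. Thus $\norm{[T_{ij}]}$ is the least constant $K$ such that
\begin{equation}\label{MatrixNorm}
\Bigl|\sum_{i,j}\langle T_{ij}f_j,g_i\rangle\Bigr|\leq
K\Bigl(\sum_j\norm{f_j}_p^p\Bigr)^{\frac1p}\Bigl(\sum_i\norm{g_i}_{p'}^{p'}\Bigr)^{\frac1{p'}}
\end{equation}
for all $f_j\in L^p$ and $g_i\in L^{p'}$. Scalar matrices are normed as operators on
$\ell^p_n$. For a linear map $w$ between subspaces of $B(L^p)$, the least $C\in[0,\infty]$
such that $\norm{[w(T_{ij})]}\leq C\norm{[T_{ij}]}$ for matrices of all sizes is denoted by
$\norm{w}_{p-cb}$. The map is $p$-completely bounded when this number is finite \cite{Pis90}.

Two standard facts on Bochner spaces will be needed. If $X$ is a reflexive Banach space,
then \cite[Corollary III.2.13 and Section IV.1]{DU}
\begin{equation}\label{Bochner}
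L^\infty(\R_+;X)\simeq L^1(\R_+;X^*)^*.
\end{equation}
If $(\Omega,\mu)$ is $\sigma$-finite, then Fubini's theorem gives
\begin{equation}\label{Fubini}
L^p(\R_+;L^p(\Omega))\simeq L^p(\R_+\times\Omega)\simeq L^p(\Omega;L^p(\R_+)),
\end{equation}
and likewise for $p'$. All these identifications are isometric.

\section{Schur multipliers on $B(\ell^p)$ and their factorisation}

The two statements of this section are known. The first is essentially
\cite[Theorem 5.10]{Pis}, and the second follows from \cite{Herz} and \cite{Coine}. The proof
in \cite{Coine} goes through the duality theory of operators factoring through $L^p$, which
originates with Kwapie\'n \cite{Kw}. We give direct proofs instead. The separation argument
below is modelled on the usual proof of Pietsch's domination theorem \cite{Pie}. It is
arranged so that the separating measure is itself the measure in the factorisation.

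\begin{lem}\label{Discrete}
Let $(\varphi_{ij})_{i,j\geq1}$ be complex numbers such that
$\norm{[\varphi_{ij}a_{ij}]}\leq\norm{[a_{ij}]}$ for every $n\geq1$ and every scalar matrix
$[a_{ij}]_{1\leq i,j\leq n}$. Then there are a probability space $(\Omega,\mu)$ and elements
$\alpha_j$, $\beta_i$ of the closed unit balls of $L^p(\Omega)$ and $L^{p'}(\Omega)$,
respectively, such that $\varphi_{ij}=\langle\alpha_j,\beta_i\rangle$ for all $i,j\geq1$.
\end{lem}

\begin{proof}
For complex sequences $x=(x_k)_{k\geq1}$ and $y=(y_k)_{k\geq1}$, put
$$
\rho(x,y)=\sum_{k\geq1}2^{-k}\Bigl(\frac{|x_k|^p}{p}+\frac{|y_k|^{p'}}{p'}\Bigr),
\qquad \Omega=\{(x,y):\rho(x,y)\leq1\}.
$$
The set $\Omega$ is closed in the product topology and each coordinate is bounded on it,
so it is compact. We shall take for $\alpha_j$ and $\beta_i$ the coordinate functions $x_j$
and $y_i$. Let $\mathcal C\subset C(\Omega;\R)$ be the convex cone of all functions
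$$
\Phi(x,y)=\sum_{j=1}^n\frac{\lambda_j}{p}\bigl(|x_j|^p-1\bigr)
+\sum_{i=1}^n\frac{\nu_i}{p'}\bigl(|y_i|^{p'}-1\bigr)
+\re\sum_{i,j=1}^nb_{ij}(\varphi_{ij}-x_jy_i),
$$
where $n\geq1$, $\lambda_j\geq 0$, $\nu_i\geq0$ and $b_{ij}\in\C$. It is enough to find a
probability measure $\mu$ on $\Omega$ with $\int\Phi\,d\mu\leq0$ for all $\Phi\in\mathcal C$.
Indeed, keeping only one nonzero coefficient then gives, in turn,
$\int|x_j|^p\,d\mu\leq1$, $\int|y_i|^{p'}\,d\mu\leq1$ and $\int x_jy_i\,d\mu=\varphi_{ij}$.

We claim that no $\Phi\in\mathcal C$ is strictly positive on $\Omega$. Suppose that one is. Then
$$
M:=\Phi(0,0)=\re\sum_{i,j}b_{ij}\varphi_{ij}-\frac1p\sum_j\lambda_j-\frac1{p'}\sum_i\nu_i>0.
$$
For $r>0$, the substitution $(x,y)\mapsto(r^{1/p}x,r^{1/p'}y)$ multiplies both $M-\Phi$ and
$\rho$ by $r$. Since $M-\Phi\leq M$ on $\{\rho=1\}$, we get $M-\Phi\leq M\rho$ for all
$x,y\in\C^n$, extended by zeros. In terms of the positive numbers
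$\xi_j=(\lambda_j+2^{-j}M)^{1/p}$ and $\eta_i=(\nu_i+2^{-i}M)^{1/p'}$, $1\leq i,j\leq n$,
this reads
$$
\re\sum_{i,j}b_{ij}x_jy_i\leq\frac1p\sum_j|\xi_jx_j|^p+\frac1{p'}\sum_i|\eta_iy_i|^{p'},
\qquad x,y\in\C^n.
$$
The right-hand side equals $1$ when $(\xi_jx_j)_j$ and $(\eta_iy_i)_i$ are unit vectors of
$\ell^p_n$ and $\ell^{p'}_n$. Hence the matrix with entries $a_{ij}=b_{ij}/(\xi_j\eta_i)$ has
norm at most $1$. By hypothesis, so does $[\varphi_{ij}a_{ij}]$. Applying it to $\xi$ and
$\eta$, and using Young's inequality, we obtain
$$
\re\sum_{i,j}b_{ij}\varphi_{ij}\leq\norm{\xi}_p\norm{\eta}_{p'}
\leq\frac{\norm{\xi}_p^p}{p}+\frac{\norm{\eta}_{p'}^{p'}}{p'}
=\frac1p\sum_j\lambda_j+\frac1{p'}\sum_i\nu_i+(1-2^{-n})M.
$$
This says that $M\leq(1-2^{-n})M$, a contradiction.

Thus $\mathcal C$ is disjoint from the open convex cone of strictly positive functions. The
Hahn--Banach theorem provides a functional on $C(\Omega;\R)$ which is $\leq0$ on $\mathcal C$
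and $>0$ on that open cone. By the Riesz representation theorem, it is a positive multiple
of a probability measure $\mu$, as required.
\end{proof}

\begin{prop}\label{Continuous}
Let $\varphi\colon\R_+^*\times\R_+^*\to\C$ be continuous. Assume that
$$
\bignorm{[\varphi(s_j,t_i)a_{ij}]}\leq\bignorm{[a_{ij}]}
$$
for every $n\geq 1$, every scalar matrix $[a_{ij}]_{1\leq i,j\leq n}$ and all $s_j,t_i>0$.
Then there are a probability space $(\Omega,\mu)$ and elements $\alpha$, $\beta$ of the
closed unit balls of $L^\infty(\R_+;L^p(\Omega))$ and $L^\infty(\R_+;L^{p'}(\Omega))$,
respectively, such that $\varphi(s,t)=\langle\alpha(s),\beta(t)\rangle$ almost everywhere.
\end{prop}

\begin{proof}
The case $n=1$ shows that $|\varphi|\leq1$. Enumerating the positive rationals and applying
Lemma \ref{Discrete}, we find vectors $\alpha_0(s)\in L^p(\Omega)$ and
$\beta_0(t)\in L^{p'}(\Omega)$ of norm at most $1$ with
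$\varphi(s,t)=\langle\alpha_0(s),\beta_0(t)\rangle$ for all rational $s,t>0$. Put
$r_n(s)=(\lfloor ns\rfloor+1)/n$. The step functions $\alpha_n=\alpha_0\circ r_n$ and
$\beta_n=\beta_0\circ r_n$ lie in the unit balls of $L^\infty(\R_+;L^p(\Omega))$ and
$L^\infty(\R_+;L^{p'}(\Omega))$. By \eqref{Bochner}, these two sequences have $w^*$-cluster
points $\alpha$ and $\beta$ in the same balls.

For $f,g\in L^1(\R_+)$ and $n,k\geq1$, we have
$$
\Bigl\langle\int f(s)\alpha_n(s)\,ds,\int g(t)\beta_k(t)\,dt\Bigr\rangle
=\iint\varphi\bigl(r_n(s),r_k(t)\bigr)f(s)g(t)\,ds\,dt.
$$
Let $n\to\infty$ with $k$ fixed, and then let $k\to\infty$. The left-hand side is separately
$w^*$-continuous in $\alpha_n$ and $\beta_k$, while the right-hand side converges at each
stage by dominated convergence. Therefore
$$
\iint\langle\alpha(s),\beta(t)\rangle f(s)g(t)\,ds\,dt=\iint\varphi(s,t)f(s)g(t)\,ds\,dt.
$$
As $f$ and $g$ are arbitrary, the two kernels agree almost everywhere.
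\end{proof}

\section{Hankel operators on $L^p(\R_+)$ and their multipliers}

Convolution defines a contraction $Q\colon Z\to C_0(\R_+)$ by $Q(f\otimes g)=f*g$. The space
$A_p(\R_+)$ is the range of $Q$ with the quotient norm, that is,
$$
\norm{F}_{A_p}=\inf\Bigl\{\sum_n\norm{f_n}_p\norm{g_n}_{p'}\ :\ F=\sum_nf_n*g_n\Bigr\}.
$$
Since $\langle\theta_uf,g\rangle=(f*g)(u)$, we have
\begin{equation}\label{Eval}
\langle\theta_u,z\rangle=(Qz)(u),\qquad z\in Z,\ u>0.
\end{equation}
In particular, $u\mapsto\theta_u$ is $w^*$-continuous. Moreover $\ker Q$ is the
pre-annihilator of $\{\theta_u:u>0\}$, so the bipolar theorem gives
\begin{equation}\label{Bipolar}
A_p(\R_+)^*\simeq(\ker Q)^\perp=\overline{\rm Span}^{\,w^*}\{\theta_u:u>0\},
\end{equation}
where the first identification is the isometry $Q^*$.

\begin{thm}[{\cite[Theorem 4.1]{ALZ}}]\label{Dual}\
\begin{itemize}
\item[(1)] The operators $\theta_u$, $u>0$, span a $w^*$-dense subspace of the $w^*$-closed
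space $\Hank$.
\item[(2)] The map $Q^*$ is an isometric isomorphism from $A_p(\R_+)^*$ onto $\Hank$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{Bipolar}, both parts amount to the equality $\Hank=(\ker Q)^\perp$. Condition
\eqref{Hankel} says that $T$ annihilates the tensors $\tau_uf\otimes g-f\otimes\tau_ug$.
These belong to $\ker Q$, so $(\ker Q)^\perp\subset\Hank$.

Conversely, let $T\in\Hank$. For $h\in L^p$, $f\in L^1(\R_+)$ and $g\in L^{p'}$, we have
$h*f=\int_0^\infty f(s)\tau_sh\,ds$ in $L^p$ and $f*g=\int_0^\infty f(s)\tau_sg\,ds$ in
$L^{p'}$. Hence \eqref{Hankel} yields
\begin{equation}\label{Move}
\langle T(h*f),g\rangle=\langle Th,f*g\rangle.
\end{equation}
For $\varepsilon>0$, put $h_\varepsilon=\varepsilon^{-1}\chi_{(0,\varepsilon)}$ and
$e_\varepsilon(t)=e^{-\varepsilon t}$, $t\geq0$. Multiplication by $e_\varepsilon$ maps $L^p$
into $L^1(\R_+)$, and $(e_\varepsilon f)*(e_\varepsilon g)=e_\varepsilon\cdot(f*g)$. So for
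any $z=\sum_nf_n\otimes g_n$ in $\ker Q$, \eqref{Move} gives
$$
\sum_n\bigl\langle T\bigl(h_\varepsilon*(e_\varepsilon f_n)\bigr),e_\varepsilon g_n\bigr\rangle
=\sum_n\int_0^\infty(e_\varepsilon\cdot Th_\varepsilon)(u)\,(f_n*g_n)(u)\,du=0,
$$
because $e_\varepsilon\cdot Th_\varepsilon$ is integrable and $\sum_nf_n*g_n$ converges
uniformly to $0$. The $n$-th term on the left is bounded in modulus by
$\norm{T}\norm{f_n}_p\norm{g_n}_{p'}$ and tends to $\langle Tf_n,g_n\rangle$ as
$\varepsilon\to0$. By dominated convergence, $\langle T,z\rangle=0$.
\end{proof}

\begin{dfn}
A multiplier of $\Hank$ with symbol $m\colon\R_+^*\to\C$ is a $w^*$-continuous operator $T_m$
on $\Hank$ which sends $\theta_u$ to $m(u)\theta_u$ for each $u>0$. By Theorem \ref{Dual},
a given $m$ is the symbol of at most one multiplier.
\end{dfn}

\begin{lem}\label{Transfer}
For every scalar matrix $[a_{ij}]_{1\leq i,j\leq n}$ and all $s_j,t_i>0$,
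$$
\bignorm{[a_{ij}\theta_{s_j+t_i}]}=\bignorm{[a_{ij}]}.
$$
\end{lem}

\begin{proof}
For $f_j\in L^p$ and $g_i\in L^{p'}$, a change of variable in each convolution gives
\begin{equation}\label{Slide}
\sum_{i,j}a_{ij}\langle\theta_{s_j+t_i}f_j,g_i\rangle
=\int_{\R}\sum_{i,j}a_{ij}f_j(s_j+r)g_i(t_i-r)\,dr.
\end{equation}
The modulus of the integrand is at most
$$
\bignorm{[a_{ij}]}\Bigl(\sum_j|f_j(s_j+r)|^p\Bigr)^{\frac1p}
\Bigl(\sum_i|g_i(t_i-r)|^{p'}\Bigr)^{\frac1{p'}},
$$
so H\"older's inequality and \eqref{MatrixNorm} prove the inequality $\leq$.

For the reverse one, let $x,y\in\C^n$ and let $\delta>0$ be smaller than all the $s_j$ and
$t_i$. Take $f_j=x_j\chi_{(s_j-\delta,s_j+\delta)}$ and
$g_i=y_i\chi_{(t_i-\delta,t_i+\delta)}$. Then \eqref{Slide} equals
$2\delta\sum_{i,j}a_{ij}x_jy_i$, while the right-hand side of \eqref{MatrixNorm} equals
$2\delta K\norm{x}_p\norm{y}_{p'}$.
\end{proof}

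\begin{thm}[{\cite[Theorem 4.6]{ALZ}}]\label{Mult}
For any function $m\colon\R_+^*\to\C$ and any $C\geq0$, conditions (i) and (ii) below are
equivalent.
\begin{itemize}
\item[(i)] There is a multiplier $T_m$ of $\Hank$ with symbol $m$, and
$\norm{T_m}_{p-cb}\leq C$.
\item[(ii)] The function $m$ is continuous, and for some measure space $(\Omega,\mu)$ one
can write
$$
m(s+t)=\langle\alpha(s),\beta(t)\rangle\qquad\text{for a.e. }(s,t)\in\R_+^*\times\R_+^*,
$$
with $\alpha\in L^\infty(\R_+;L^p(\Omega))$, $\beta\in L^\infty(\R_+;L^{p'}(\Omega))$ and
$\norm{\alpha}_\infty\norm{\beta}_\infty\leq C$.
\end{itemize}
\end{thm}

\begin{proof}
If $C=0$, each condition means that $m=0$. So let $C>0$.

Assume (i), and let $e(t)=e^{-t}$, $t\geq0$. Since $T_m$ and $u\mapsto\theta_u$ are
$w^*$-continuous, the function $u\mapsto\langle T_m(\theta_u)e,e\rangle=m(u)ue^{-u}$ is
continuous. Hence so is $m$. Two applications of Lemma \ref{Transfer} give
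$$
\bignorm{[m(s_j+t_i)a_{ij}]}=\bignorm{[T_m(a_{ij}\theta_{s_j+t_i})]}
\leq C\bignorm{[a_{ij}\theta_{s_j+t_i}]}=C\bignorm{[a_{ij}]}.
$$
Now (ii) follows from Proposition \ref{Continuous}, applied to $\varphi(s,t)=m(s+t)/C$.

Assume (ii). The functions $\alpha$ and $\beta$ are a.e. limits of sequences of simple
functions, whose countably many values are all supported in one $\sigma$-finite subset of
$\Omega$. So we may suppose that $\Omega$ is $\sigma$-finite. Applying \eqref{Fubini} to
$e\alpha$ and $e\beta$, we regard $\alpha$ and $\beta$ as measurable functions on
$\R_+\times\Omega$, and we write $\alpha_\omega=\alpha(\cdot,\omega)$ and
$\beta_\omega=\beta(\cdot,\omega)$. By \eqref{Fubini} again, for $f\in L^p$ and
$g\in L^{p'}$, the maps $\omega\mapsto f\alpha_\omega\in L^p$ and
$\omega\mapsto g\beta_\omega\in L^{p'}$ are measurable, with
\begin{equation}\label{Rows}
\int_\Omega\norm{f\alpha_\omega}_p^p\,d\mu\leq\norm{\alpha}_\infty^p\norm{f}_p^p,
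\qquad
\int_\Omega\norm{g\beta_\omega}_{p'}^{p'}\,d\mu\leq\norm{\beta}_\infty^{p'}\norm{g}_{p'}^{p'}.
\end{equation}
By H\"older's inequality, the Bochner integral
$$
S(f\otimes g)=\int_\Omega f\alpha_\omega\otimes g\beta_\omega\,d\mu(\omega)
$$
therefore defines a bounded operator $S$ on $Z$. Its adjoint $w=S^*$ is a $w^*$-continuous
operator on $B(L^p)$, given by
$\langle w(T)f,g\rangle=\int_\Omega\langle T(f\alpha_\omega),g\beta_\omega\rangle\,d\mu$.
Using \eqref{MatrixNorm}, and then H\"older's inequality with \eqref{Rows}, we find
\begin{align*}
\Bigl|\sum_{i,j}\langle w(T_{ij})f_j,g_i\rangle\Bigr|
&\leq\bignorm{[T_{ij}]}\int_\Omega\Bigl(\sum_j\norm{f_j\alpha_\omega}_p^p\Bigr)^{\frac1p}
\Bigl(\sum_i\norm{g_i\beta_\omega}_{p'}^{p'}\Bigr)^{\frac1{p'}}d\mu\\
&\leq C\bignorm{[T_{ij}]}\Bigl(\sum_j\norm{f_j}_p^p\Bigr)^{\frac1p}
\Bigl(\sum_i\norm{g_i}_{p'}^{p'}\Bigr)^{\frac1{p'}}.
\end{align*}
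Thus $\norm{w}_{p-cb}\leq C$.

It remains to compute $w(\theta_u)$. By Fubini's theorem, the double integral being
absolutely convergent and bounded by $C(|f|*|g|)(u)$,
$$
\langle w(\theta_u)f,g\rangle=\int_0^uf(u-t)g(t)\langle\alpha(u-t),\beta(t)\rangle\,dt.
$$
The map $(u,t)\mapsto(u-t,t)$ preserves Lebesgue measure, so by (ii) this integral equals
$m(u)(f*g)(u)$ for almost every $u>0$. Both $\langle w(\theta_u)f,g\rangle$ and
$m(u)(f*g)(u)$ are continuous in $u$, hence they agree for all $u>0$. This means that
$w(\theta_u)=m(u)\theta_u$. By Theorem \ref{Dual} and $w^*$-continuity, $w$ maps $\Hank$ into
itself, and its restriction is the multiplier required in (i).
\end{proof}

\begin{rem}
The same arguments cover the discrete results of \cite[Section 3]{ALZ}. For $k\geq0$, define
$\gamma_k$ on $\ell^p(\{0,1,\ldots\})$ by $\langle\gamma_kf,g\rangle=(f*g)(k)$. Let $T$ be a
bounded operator with matrix $[c_{i+j}]$, and let $D_r={\rm diag}(r^i)$ for $0<r<1$. Then
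$D_rTD_r$ is the norm convergent sum $\sum_kr^kc_k\gamma_k$, and it tends to $T$ in the
$w^*$-topology as $r\to1$. So the $\gamma_k$ span a $w^*$-dense subspace of the Hankel
operators on $\ell^p$. Lemma \ref{Transfer} holds for the operators $\gamma_{s_j+t_i}$, with a
sum over $\mathbb Z$ in \eqref{Slide} and point masses as test functions. The proof of
Theorem \ref{Mult} then goes through with sums in place of integrals over $\R_+$, and with
Lemma \ref{Discrete} in place of Proposition \ref{Continuous}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ALZ} L. Arnold, C. Le Merdy and S. Zadeh,
\emph{Hankel operators on $L^p(\R_+)$ and their $p$-completely bounded multipliers},
Pacific J. Math. 328 (2024), no. 2, 193--216. Statement numbers refer to arXiv:2301.09481.

\bibitem{ALZ2} L. Arnold, C. Le Merdy and S. Zadeh,
\emph{$S^1$-bounded Fourier multipliers on $H^1(\R)$ and functional calculus for semigroups},
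arXiv:2203.16829.

\bibitem{BF} M. Bo\.zejko and G. Fendler,
\emph{Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a
locally compact group}, Boll. Un. Mat. Ital. A (6) 3 (1984), 297--302.

\bibitem{Coine} C. Coine, \emph{Schur multipliers on $\mathcal B(L^p,L^q)$},
J. Operator Theory 79 (2018), no. 2, 301--326.

\bibitem{Daws} M. Daws, \emph{$p$-Operator spaces and Fig\`a-Talamanca--Herz algebras},
J. Operator Theory 63 (2010), 47--83.

\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector measures},
Mathematical Surveys 15, American Mathematical Society, 1977.

\bibitem{Herz} C. Herz,
\emph{Une g\'en\'eralisation de la notion de transform\'ee de Fourier--Stieltjes},
Ann. Inst. Fourier 24 (1974), no. 3, 145--157.

\bibitem{Kw} S. Kwapie\'n, \emph{On operators factorizable through $L_p$ space},
Bull. Soc. Math. France, M\'em. 31--32 (1972), 215--225.

\bibitem{NR} M. Neufang and V. Runde,
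\emph{Column and row operator spaces over $QSL_p$-spaces and their use in abstract harmonic
analysis}, arXiv:0711.2057.

\bibitem{Peller} V. V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{Pie} A. Pietsch, \emph{Absolut $p$-summierende Abbildungen in normierten R\"aumen},
Studia Math. 28 (1967), 333--353.

\bibitem{Pis90} G. Pisier,
\emph{Completely bounded maps between sets of Banach space operators},
Indiana Univ. Math. J. 39 (1990), 249--277.

\bibitem{Pis} G. Pisier, \emph{Similarity problems and completely bounded maps},
second edition, Lecture Notes in Mathematics 1618, Springer, 2001.

\end{thebibliography}

\end{document}
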